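\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Bt}{\widetilde{\mathbf{B}}}
\newcommand{\TD}{\mathbf{1}_\Delta}
\newcommand{\PG}{\Phi\Gamma^\bullet}
\newcommand{\SG}{\Psi\Gamma^\bullet}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\Drig}{\mathbb{D}_{\mathrm{rig}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
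\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Cohomology and duality for multivariable $(\varphi,\Gamma)$-modules over the Robba ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Tate duality and the Euler--Poincar\'e characteristic formula for all multivariable $(\varphi,\Gamma)$-modules over the Robba ring, \'etale or not, with coefficients in any affinoid algebra. We show that their Iwasawa complex is perfect over the distribution algebra, and that the Herr complex over the Robba ring computes the cohomology of families of representations of a product of local Galois groups. The main new tool is a structure theorem: over a coefficient field, every such module is a quotient of an external tensor product of $(\varphi,\Gamma)$-modules in one variable.
\end{abstract}

\tableofcontents

\section{Introduction}

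By a theorem of Z\'abr\'adi \cite{Zab}, the $p$-adic representations of a power $G_\Delta=\prod_{\alpha\in\Delta}G_{\Qp}$ of the absolute Galois group of $\Qp$ are classified by \'etale $(\varphi,\Gamma)$-modules in $d=|\Delta|$ variables. Pal and Z\'abr\'adi \cite{PZ} proved that these modules are overconvergent. They showed that the Herr complex and the $\psi$-complex compute Galois and Iwasawa cohomology, also over the overconvergent ring, and they obtained duality and an Euler--Poincar\'e formula. Carter, Kedlaya and Z\'abr\'adi \cite{CKZ} extended the overconvergence and the computation of Galois cohomology to finite extensions of $\Qp$. All these results concern \'etale modules with constant coefficients. The passage to the multivariable Robba ring is proposed as the next step in \cite[\S1.2]{PZ}.

In one variable the Robba ring is useful because it also accommodates non-\'etale modules and families. Their cohomology was studied by Liu \cite{Liu} and by Kedlaya, Pottharst and Xiao \cite{KPX}. Our aim is to prove the cohomological theorems of \cite{PZ} in this generality, for every prime $p$ and any number of variables.

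\subsection{Outline of the paper}

Let $K_\alpha$ ($\alpha\in\Delta$) be finite extensions of $\Qp$ and put $\delta:=\prod_\alpha[K_\alpha:\Qp]$. Let $A$ be an affinoid $\Qp$-algebra and $D$ any $(\varphi,\Gamma)$-module over the corresponding multivariable Robba ring with coefficients in $A$. Its Herr complex $\PG(D)$ is a perfect complex over $A$, with cohomology groups $H^i(D)$. Our main result, Theorem \ref{main}, says the following.
\begin{enumerate}[$(1)$]
\item The cup product identifies $\PG(D)$ with $R\Hom_A(\PG(D^*(\TD)),A)[-2d]$.
\item The Euler--Poincar\'e characteristic of $\PG(D)$ is $(-1)^d\delta\rk D$. If $A$ is a field, then $\sum_i\dim H^i(D)\leq 3^d\delta\rk D$.
\item The $\psi$-complex of $D$ is perfect over the distribution algebra with coefficients in $A$, and it specializes to the Herr complexes of the twists of $D$.
\item If $D$ comes from a family $V$ of representations of $\prod_\alpha G_{K_\alpha}$, then $\PG(D)$ computes the continuous cohomology of $V$.
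\item If $A$ is a field, then $D$ is a quotient of an external tensor product of modules in one variable, and the $H^i$ form a universal $\delta$-functor.
\end{enumerate}

Section \ref{secherr} deals with arbitrary modules in the case $K_\alpha=\Qp$. In \cite{PZ} one reduces to external tensor products by taking a composition series. This is not available here, as the category is not abelian. Instead we regard $D$ as a family of modules in $d-1$ variables over an annulus. Near the roots of unity, the group $\Gamma_\alpha$ of the remaining variable splits off a constant subfamily that generates $D$. We spread this out over the annulus to obtain the structure theorem (section \ref{secdev}). Duality then follows by dimension shifting. The same fibration gives the Euler--Poincar\'e formula and the bound in $(2)$. Because this bound does not change under twisting, it implies the perfectness of the $\psi$-complex (section \ref{seciw}).

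Section \ref{secgal} contains the comparison with Galois cohomology and the passage to arbitrary $K_\alpha$. We do not claim $(5)$ when $A$ is not a field.

\subsection{Relation to earlier work over the Robba ring}

For $d=1$, duality and the Euler--Poincar\'e formula are due to Liu \cite{Liu} over a field and to \cite{KPX} in families. The comparison with Galois cohomology is due to Liu and Pottharst \cite{Pot}, and an effaceability theorem appears in the appendix of \cite{Ked}. Mikami \cite{Mik} has reproved finiteness and duality using six functors.

In several variables the closest work is that of Tong \cite{Tong}. For odd $p$ he obtains the perfectness of the Herr complex, following the Cartan--Serre method of Kedlaya and Liu \cite{KL2}. So we make no claim to the finiteness statement in Theorem \ref{finite}. We include a proof, by the same method, because we need a more precise form of it. Tong points out that no d\'evissage was apparent in several variables; Theorem \ref{devissage} supplies one. Poyeton and Vanni \cite{PV} attach overconvergent multivariable $(\varphi,\Gamma)$-modules to families of representations. Proposition \ref{exist} is a short derivation of the form of this construction that we use.

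\subsection{Relation to Iwasawa theory}

To define $\varepsilon$-isomorphisms in several variables, as suggested in \cite[\S1.2]{PZ}, one needs determinants of the Herr and Iwasawa complexes, their degrees, and duality. Statements $(1)$--$(3)$ provide these. For $d=1$, statement $(3)$ is proved in \cite[\S4.4]{KPX}, from which we borrow the use of the cyclotomic deformation. In several variables, \cite{Tong} states that the cohomology of the $\psi$-complex is coadmissible, and that the complex is perfect when $A=\Qp$.

\subsection{Notations}\label{secnot}

Throughout, $\Delta$ is an ordered set with $d\geq1$ elements, $A$ and $B$ are affinoid $\Qp$-algebras, and $L$ is a finite extension of $\Qp$. Until section \ref{secK} all the fields $K_\alpha$ equal $\Qp$. Let $G_\alpha$ be the copy of $G_{\Qp}$ indexed by $\alpha$, let $H_\alpha$ be the kernel of its cyclotomic character $\chi_\alpha$, and put $\Gamma_\alpha:=G_\alpha/H_\alpha\cong\Zp^\times$. The products of these groups are $G_\Delta$, $H_\Delta$ and $\Gamma_\Delta$. Let $C_\Delta$ be the torsion subgroup of $\Gamma_\Delta$ and define $\gamma_\alpha\in\Gamma_\alpha$ by $\chi_\alpha(\gamma_\alpha)=1+2p$. Then $\Gamma_\Delta=C_\Delta\times\prod_\alpha\gamma_\alpha^{\Zp}$.

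Put $\rho_n:=|\zeta_{p^n}-1|$. An \emph{interval} $[a,b]$ has integer endpoints $2\leq a\leq b$, where we also allow $b=\infty$. Let $Y^{[a,b]}$ be the annulus $\rho_a\leq|X|\leq\rho_b$ over $\Qp$, with $|X|<1$ as the upper condition if $b=\infty$. A \emph{box} is a product $I=\prod_\alpha I_\alpha$ of intervals, and a \emph{cell} is a box whose sides have length $0$ or $1$. We write $e_\alpha$ for the unit vectors of $\mathbb{Z}^\Delta$ and set
\[
Y^I_A:=\Sp A\times\prod_\alpha Y^{I_\alpha},\qquad \R^I_A:=\mathcal{O}(Y^I_A),\qquad \R_{\Delta,A}:=\varinjlim_m\R_A^{[m,\infty]^\Delta}.
\]
Thus $\R_{\Delta,\Qp}$ is the Robba ring $\R_\Delta$ of \cite{PZ}. The operators $\varphi_\alpha$ and $\gamma\in\Gamma_\alpha$ send $1+X_\alpha$ to $(1+X_\alpha)^p$ and $(1+X_\alpha)^{\chi_\alpha(\gamma)}$. They fix $A$ and the other variables.

A \emph{model of level $m$} is a finite projective $\R_A^{[m,\infty]^\Delta}$-module whose base changes $D^I$, for boxes $I\subseteq[m,\infty]^\Delta$, carry the following commuting semilinear operators, compatible with restriction:
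\begin{enumerate}[$(i)$]
\item maps $\varphi_\alpha\colon D^I\to D^{I+e_\alpha}$ with bijective linearizations;
\item an action of $\Gamma_\Delta$, continuous on the Banach module $D^I$ when $I$ is bounded.
\end{enumerate}
A \emph{$(\varphi_\Delta,\Gamma_\Delta)$-module over $\R_{\Delta,A}$}, or briefly a \emph{$\Delta$-module over $A$}, is the base change $D$ of a model to $\R_{\Delta,A}$. There is no \'etale condition. We write $D^*$ for the dual, $D(\TD)$ for the twist by $\prod_\alpha\chi_\alpha$, and $D_B$ for the base change along $A\to B$. For $\{\alpha\}$-modules $D_\alpha$, the external tensor product $\boxtimes_\alpha D_\alpha$ is the tensor product of their base changes to $\R_{\Delta,A}$.

We have
\begin{equation}\label{decomp}
D^{I+e_\alpha}=\bigoplus_{j=0}^{p-1}(1+X_\alpha)^j\varphi_\alpha(D^I).
\end{equation}
Let $\psi_\alpha\colon D^{I+e_\alpha}\to D^I$ be the left inverse of $\varphi_\alpha$ that kills the summands with $j\neq0$. An element of $D$ fixed by all $\varphi_\alpha$ is fixed by all $\psi_\alpha$, so it lies in every model. Applied to $D^*\otimes D'$, this shows that \emph{a morphism $D\to D'$ respects models of the same level}.

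We denote by $\Phi^\bullet(D)$ and $\Psi^\bullet(D)$ the Koszul complexes, in degrees $[0,d]$, of the operators $\varphi_\alpha-1$ and $\psi_\alpha-1$. For a $\Qp[\Gamma_\Delta]$-module $M$, let $\Gamma^\bullet(M)$ be the Koszul complex of the $\gamma_\alpha-1$ on $M^{C_\Delta}$. This is an exact functor of $M$, also for $p=2$. Applying it to $\Phi^\bullet(D)$ and $\Psi^\bullet(D)$ and taking total complexes gives the \emph{Herr complex} $\PG(D)$ and the complex $\SG(D)$. We put $H^i(D):=h^i\PG(D)$.

We freely use Kiehl's Theorems A and B on quasi-Stein spaces \cite{Kie} and the corresponding facts on coadmissible modules \cite[\S3]{ST}.

\section{The Herr complex over the Robba ring}\label{secherr}

\subsection{Reduction to a bounded polyannulus}\label{secred}

Let $D$ be a $\Delta$-module over $A$ with a model of level $m$. We call $n\geq m$ \emph{good} for $D$ if $\gamma_\alpha-1$ is bijective on $(D^{I+e_\alpha})^{\psi_\alpha=0}$ for all $\alpha$ and all boxes $I\subseteq[n,\infty]^\Delta$. By the sheaf property it is enough to check this on cells. There the inverse is continuous, so goodness is preserved by base change. The next lemma uses the familiar argument of \cite{CC} and \cite[\S3.1]{KPX}.

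\begin{lem}\label{good}
Every sufficiently large $n$ is good for $D$.
\end{lem}
\begin{proof}
For a bounded box $I$, fix a $\Gamma_\Delta$-invariant module norm on $D^I$. The operator norm of $\gamma-1$ tends to $0$ as $\gamma\to1$. On $\R^I_A$ this holds because $\gamma(X_\alpha)/X_\alpha\to1$. On $D^I$ it follows by applying $(\gamma-1)(fx)=(\gamma-1)(f)\,x+\gamma(f)(\gamma-1)x$ to finitely many generators $x$.

For $k\geq2$ let $\sigma_k$ be a positive power of $\gamma_\alpha$ with $\chi_\alpha(\sigma_k)=1+p^ku$, $u\in\Zp^\times$. We have
\[
(D^{I+ke_\alpha})^{\psi_\alpha=0}=\bigoplus_{0<j<p^k,\ p\nmid j}(1+X_\alpha)^j\varphi_\alpha^k(D^I).
\]
If we identify the $j$th summand with $D^I$, then $\sigma_k-1$ acts on it as
\begin{equation}\label{estimate}
\big((1+X_\alpha)^{ju}-1\big)+(1+X_\alpha)^{ju}(\sigma_k-1).
\end{equation}
The first term is $X_\alpha$ times a unit of $\Zp[[X_\alpha]]$, so it has an inverse of norm at most $\rho_m^{-1}$. The second has norm less than $\rho_m$ for large $k$. For such $k$ the operator \eqref{estimate} has an inverse of norm at most $\rho_m^{-1}$. Since $\gamma_\alpha-1$ divides $\sigma_k-1$, it is bijective on $(D^{I+ke_\alpha})^{\psi_\alpha=0}$.

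By \eqref{decomp} this conclusion persists if $I$ is translated by $e_\beta$ with $\beta\neq\alpha$. Every cell is a translate of one of the $2^d$ cells with lowest vertex $(m,\dots,m)$, so the lemma follows.
\end{proof}

In one variable we attach to an interval $[a,b]$ the complexes
\[
\Phi^\bullet_{[a,b]}\colon\ D^{[a,b+1]}\xrightarrow{\varphi-1}D^{[a+1,b+1]},\qquad
\Psi^\bullet_{[a,b]}\colon\ D^{[a,b+1]}\xrightarrow{\psi-1}D^{[a,b]},
\]
where restrictions are omitted from the notation. The pair $(1,-\psi)$ is a morphism from the first to the second. Doing this in each variable, we attach to a box $I$ a morphism of total complexes $\Phi_I^\bullet(D)\to\Psi_I^\bullet(D)$. Applying $\Gamma^\bullet$ gives $\PG_I(D)\to\SG_I(D)$.

\begin{pro}\label{boxes}
Let $I'\subseteq I\subseteq[m,\infty]^\Delta$ be boxes. The following maps are quasi-isomorphisms:
\begin{enumerate}[$(a)$]
\item $\Phi^\bullet_I(D)\to\Phi^\bullet_{I'}(D)$, if $I$ and $I'$ have the same left endpoints;
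\item $\Psi^\bullet_I(D)\to\Psi^\bullet_{I'}(D)$, if $I$ and $I'$ have the same right endpoints;
\item $\PG_I(D)\to\SG_I(D)$ and $\PG_I(D)\to\PG_{I'}(D)$, if $m$ is good.
\end{enumerate}
\end{pro}
\begin{proof}
We may change one side of the box at a time, so we suppress the other variables. The cone of $\Phi^\bullet_{[a,b+1]}\to\Phi^\bullet_{[a,b]}$ is
\[
D^{[a,b+2]}\to D^{[a+1,b+2]}\oplus D^{[a,b+1]}\to D^{[a+1,b+1]}
\]
with maps $x\mapsto((\varphi-1)x,x)$ and $(y,z)\mapsto y-(\varphi-1)z$. The automorphism $(y,z)\mapsto(y-\varphi z,z)$ of the middle term turns it into a Mayer--Vietoris sequence, which is exact. An infinite right endpoint is reached by an inverse limit, for which $\varprojlim^1$ of the terms vanishes by Theorem B. This proves $(a)$. Similarly, the cone of $\Psi^\bullet_{[a,b]}\to\Psi^\bullet_{[a+1,b]}$ is
\[
D^{[a,b+1]}\to D^{[a,b]}\oplus D^{[a+1,b+1]}\to D^{[a+1,b]},
\]
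and $(y,z)\mapsto(y-\psi z,z)$ turns it into a Mayer--Vietoris sequence. This proves $(b)$.

The map $\Phi^\bullet_I(D)\to\Psi^\bullet_I(D)$ is a composite of $d$ surjections, one for each $\alpha$. The terms of the kernel of the $\alpha$th one are sums of modules $(D^{I''+e_\alpha})^{\psi_\alpha=0}$. If $m$ is good, then $\Gamma^\bullet$ of each of these is acyclic. This gives the first part of $(c)$. The second follows from it together with $(a)$ and $(b)$.
\end{proof}

Put $\cC^\bullet_n(D):=\PG_{[n,n]^\Delta}(D)$. This is a complex of Banach $A$-modules in degrees $[0,2d]$, and it only involves the cube $[n,n+1]^\Delta$ and its faces. We have $\PG(D)=\varinjlim_n\PG_{[n,\infty]^\Delta}(D)$, and likewise for $\Psi$. Hence there are natural quasi-isomorphisms
\begin{gather}
\PG(D)\xleftarrow{\sim}\PG_{[n,\infty]^\Delta}(D)\xrightarrow{\sim}\cC^\bullet_n(D)\quad\text{for good }n,\label{banach}\\
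\Psi^\bullet_{[m,\infty]^\Delta}(D)\xrightarrow{\sim}\Psi^\bullet(D),\qquad\PG(D)\xrightarrow{\sim}\SG(D).\label{psi}
\end{gather}
In \eqref{psi} the level $m$ need not be good.

\subsection{Finiteness and base change}\label{secfin}

A Banach $A$-module has property (Pr) if it is a topological direct summand of the module of null sequences in $A$. A continuous surjection of Banach modules onto such a module has a continuous section. Hence a continuous quasi-isomorphism between bounded complexes of such modules is a homotopy equivalence, all homotopies being continuous. A map is \emph{compact} if it is a limit in the operator norm of continuous maps with finitely generated image.

\begin{lem}\label{compact}
Let $C^\bullet$ be a complex of modules with property (Pr) in degrees $[0,b]$. Suppose its identity is homotopic to a termwise compact map. Then $C^\bullet$ is homotopy equivalent to a complex of finite projective $A$-modules in degrees $[0,b]$.
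\end{lem}
\begin{proof}
On $C^b$ we have $1=\partial h+u_1+u_2$, where $u_1$ has finitely generated image and $\|u_2\|<1$. So $\partial h+u_1$ is invertible, and there is a map $g\colon A^r\to C^b$ such that $(\partial,g)\colon C^{b-1}\oplus A^r\to C^b$ is onto, hence split. If $b=0$, then $C^0$ is finite projective.

If $b>0$, the cone of $g\colon A^r[-b]\to C^\bullet$ is the direct sum of a contractible complex and a complex $C_1^\bullet$ of modules with (Pr) in degrees $[0,b-1]$. Extending $h$ by zero on $A^r$ shows that the identity of the cone is homotopic to a compact map. The same then holds for $C_1^\bullet$. We apply induction to $C_1^\bullet$ and recover $C^\bullet$, up to homotopy, as the shifted cone of $C_1^\bullet\to A^r[1-b]$.
\end{proof}

\begin{thm}\label{finite}
For good $n$, the complex $\cC^\bullet_n(D)$ is homotopy equivalent to a complex of finite projective $A$-modules in degrees $[0,2d]$. In particular $\PG(D)$ is perfect. For every $A\to B$ the natural map $B\Lot_A\PG(D)\to\PG(D_B)$ is an isomorphism in the derived category.
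\end{thm}
\begin{proof}
For bounded $I$ the module $\R^I_A=A\hot\R^I_{\Qp}$ has (Pr), hence so has $D^I$. By Proposition \ref{boxes}$(c)$, the restrictions between the complexes $\PG_I(D)$ for bounded $I\subseteq[n,\infty]^\Delta$ are homotopy equivalences. If $I'$ lies in the interior of $I$, then $\R^I_A\to\R^{I'}_A$ is compact, as one sees by truncating Laurent series. Hence $D^I\to D^{I'}$ is compact. It follows that the homotopy equivalence $\PG_{[n,n+2]^\Delta}(D)\to\cC^\bullet_{n+1}(D)$ is termwise compact, and Lemma \ref{compact} applies. Finally $B\hot_A\cC^\bullet_n(D)=\cC^\bullet_n(D_B)$, and completed tensor products preserve homotopy equivalences.
\end{proof}

\begin{cor}\label{kunneth}
For $\{\alpha\}$-modules $D_\alpha$ over $L$, the natural map $\bigotimes_\alpha\PG(D_\alpha)\to\PG(\boxtimes_\alpha D_\alpha)$ is a quasi-isomorphism.
\end{cor}
\begin{proof}
For large $n$, each $\cC^\bullet_n(D_\alpha)$ is homotopy equivalent to a finite dimensional complex. So their algebraic tensor product is homotopy equivalent to their completed tensor product, which is $\cC^\bullet_n(\boxtimes_\alpha D_\alpha)$. Now use \eqref{banach}.
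\end{proof}

We also need the following lemma. Its proof is the classical one from the theory of Stein spaces.

\begin{lem}\label{stein}
Let $\mathcal F$ be a coherent sheaf on a quasi-Stein space $Z$ of finite dimension. If its fibres have bounded dimension, then $\mathcal F(Z)$ is finitely generated. If moreover $\mathcal F$ is locally free, then $\mathcal F(Z)$ is finite projective.
\end{lem}
\begin{proof}
Let $b>0$ be the largest fibre dimension and $Z_b$ the closed analytic subset where it is attained. Take a countable affinoid covering $(U_k)$ of $Z$, and pick a point on each irreducible component of each $Z_b\cap U_k$. The sections with zero value at one of these points form a proper closed subspace of the Fr\'echet space $\mathcal F(Z)$. By Baire's theorem some section $s$ is nonzero at all of them. For $\mathcal F/\mathcal Os$, the locus of fibre dimension $b$ is empty or has smaller dimension than $Z_b$. After finitely many such steps we obtain a surjection $\mathcal O^r\to\mathcal F$. By Theorem B it is onto on global sections, and it splits if $\mathcal F$ is locally free.
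\end{proof}

\subsection{Cohomology in all but one of the variables}

In one variable we write $\R_L$ for the Robba ring and drop the index $\alpha$. We use the following result of Liu; see also \cite[Thm.\ 4.4.5]{KPX}.

\begin{thm}[\cite{Liu}]\label{liu}
Let $D$ be a $(\varphi,\Gamma)$-module over $\R_L$. Then $H^1(D)$ classifies the extensions of $\R_L$ by $D$, and $\sum_i(-1)^i\dim_LH^i(D)=-\rk D$. Moreover $H^2(\R_L(1))\cong L$, and the cup product $H^i(D)\times H^{2-i}(D^*(1))\to L$ is perfect.
\end{thm}

By a \emph{$(\varphi,\Gamma)$-sheaf} of level $m$ we mean a coherent sheaf $\cH$ on $Y_L^{[m,\infty]}$ whose modules of sections $\cH(J)$, for bounded intervals $J$, carry operators as in $(i)$ and $(ii)$ of section \ref{secnot}. Let $Q_n$ be the minimal polynomial of $\zeta_{p^n}-1$ over $\Qp$, so that $\varphi(Q_n)=Q_{n+1}$. Put $t:=\log(1+X)$. The elements $t$ and $Q_n$ generate the same ideal of $\R_L^{[n,n]}$.

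\begin{lem}\label{sheaf}
Let $\cH$ be a $(\varphi,\Gamma)$-sheaf of level $m$ with torsion subsheaf $T$. Then $T$ is supported on the zeros of the $Q_n$ for $n\geq m$, and the global sections of $\cH/T$ form a model of a $(\varphi,\Gamma)$-module over $\R_L$. If $\cH/Q_m\cH=0$, then $\cH=0$.
\end{lem}
\begin{proof}
The support of $T$ meets each bounded annulus in a finite $\Gamma$-stable set. So each geometric point $x$ of it satisfies $(1+x)^c=1+x$ for some $c\neq1$ in $\Zp^\times$, which makes $1+x$ a root of unity of $p$-power order. The sheaf $\cH/T$ is locally free on a connected curve, so Lemma \ref{stein} applies to it. If $\cH/Q_m\cH=0$, then $\cH/T$ has rank $0$. Pulling back by $\varphi$ gives $\cH/Q_n\cH=0$ for all $n\geq m$, whence $T=0$.
\end{proof}

Now let $d\geq2$, fix $\alpha\in\Delta$, and put $\Delta':=\Delta\setminus\{\alpha\}$. Let $D$ be a $\Delta$-module over $L$ with a model of level $m$. For a bounded interval $J\subseteq[m,\infty]$, let $B_J$ be the affinoid algebra $\R_L^J$ in the variable $X_\alpha$. Then $D^{[m,\infty]^{\Delta'}\times J}$ is a model of a $\Delta'$-module $D_J$ over $B_J$.

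\begin{pro}\label{leray}
The modules $H^j(D_J)$ form a $(\varphi,\Gamma)$-sheaf $\cH^j(D)$ of level $m$ in the variable $X_\alpha$. If $n$ is good for $D$, there is a spectral sequence
\[
E_2^{ij}=h^i\cC^\bullet_n(\cH^j(D))\Rightarrow H^{i+j}(D).
\]
\end{pro}
\begin{proof}
By Theorem \ref{finite} the $B_J$-module $H^j(D_J)$ is finite and its formation commutes with flat base change. We apply this to restrictions and to $\varphi_\alpha\colon B_J\to B_{J+1}$. The group $\Gamma_\alpha$ acts continuously on the cocycles of $\cC^\bullet_n(D_J)$. For large $n$ these map continuously onto $H^j(D_J)$, by the homotopy equivalence in Theorem \ref{finite}. So the action on $H^j(D_J)$ is continuous.

If $n$ is good for $D$, then it is good for $D_J$ whenever $J\subseteq[n,\infty]$. The complex $\cC^\bullet_n(D)$ arises by applying $\cC^\bullet_n$ in the variable $X_\alpha$ to $J\mapsto\cC^\bullet_n(D_J)$. We take the spectral sequence of this double complex.
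\end{proof}

\subsection{D\'evissage to external tensor products}\label{secdev}

\begin{thm}\label{devissage}
For every $\Delta$-module $D$ over $L$ there are $\{\alpha\}$-modules $D_\alpha$ over $L$ and a surjective morphism $\boxtimes_\alpha D_\alpha\to D$.
\end{thm}
\begin{proof}
We may assume $d\geq2$ and keep the notation above. By induction it suffices to find a $\Delta'$-module $E$, an $\{\alpha\}$-module $N$, and a surjection $E\boxtimes N\to D$. Put $J:=[m,m]$, $B:=B_J$, $t:=\log(1+X_\alpha)$ and $q:=\chi_\alpha(\gamma_\alpha)$.

\emph{Step 1. We construct $E$.} Put $D_k:=D_J/t^kD_J$ for $k\geq1$. Since $B/t^k$ is finite over $L$, we may regard $D_k$ as a $\Delta'$-module over $L$. As such it has the automorphism $\gamma_\alpha$. The algebra $\End(D_1)=H^0(D_1^*\otimes D_1)$ is finite dimensional by Theorem \ref{finite}. So $P(\gamma_\alpha)$ kills $D_1$ for some $P\in L[T]$ with $P(0)\neq0$. As $\gamma_\alpha(t)=qt$, the operator $P(q^{-k}\gamma_\alpha)$ kills $t^kD_J/t^{k+1}D_J$. In particular, each $D_k$ is killed by a nonzero polynomial in $\gamma_\alpha$.

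Let $E_k\subseteq D_k$ be the part killed by a power of $P(\gamma_\alpha)$. It is the image of an idempotent polynomial in $\gamma_\alpha$, so it is a $\Delta'$-module with a model of level $m$. We have $E_1=D_1$. The map $E_{k+1}\to E_k$ is onto, and its kernel is the corresponding part of $t^kD_J/t^{k+1}D_J$. Since $q$ is not a root of unity, $P(T)$ and $P(q^{-k}T)$ are coprime for large $k$, and then this kernel is zero. Let $E$ be the stable value of the $E_k$. It comes with a compatible system of morphisms $s_k\colon E\to D_k$, and $s_1$ is onto.

\emph{Step 2. We construct $N$.} Consider the $\Delta$-module $M:=(E^*\boxtimes\R_L)\otimes D$ and put $N:=\cH^0(M)$. Its sections over an interval $J'$ are the morphisms $E_{B_{J'}}\to D_{J'}$. In particular $N$ is torsion free, so it defines an $\{\alpha\}$-module by Lemma \ref{sheaf}. Since morphisms respect models, evaluation gives a morphism
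\[
\mathrm{ev}\colon E\boxtimes N\to D
\]
of models of level $m$.

By Theorem \ref{finite} there is a complex $F^\bullet$ of finite projective $B$-modules in nonnegative degrees with $h^0F^\bullet=N(J)$ and $h^0(F^\bullet/t^k)=\Hom(E,D_k)$, compatibly in $k$. Let $\widehat B$ be the $t$-adic completion of $B$. Inverse limits are left exact and $\widehat B$ is flat over $B$, so
\[
\varprojlim_k\Hom(E,D_k)=h^0(\widehat B\otimes_BF^\bullet)=\widehat B\otimes_BN(J).
\]
Choose $s\in N(J)$ congruent to $(s_k)_k$ modulo $t$. Then $s$ induces the surjection $s_1\colon E\to D_1$. Hence $\mathrm{ev}$ is surjective along the divisor $Q_m(X_\alpha)=0$.

\emph{Step 3. The map $\mathrm{ev}$ is surjective.} Its cokernel is a coherent sheaf on $Y_L^{[m,\infty]^\Delta}$. Restrict this sheaf to the fibre over a point $y$ of $Y_L^{[m,\infty]^{\Delta'}}$. The operators $\varphi_\alpha$ and $\Gamma_\alpha$ fix the variables in $\Delta'$, so the result is a $(\varphi,\Gamma)$-sheaf of level $m$ over the residue field of $y$. It vanishes modulo $Q_m$ by Step 2, hence it is zero by Lemma \ref{sheaf}. As $y$ is arbitrary, the cokernel is zero. Theorem B gives surjectivity on global sections.
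\end{proof}

\subsection{Tate duality}

Let $g_1,\dots,g_{2d}$ be the operators $\varphi_\alpha,\gamma_\alpha$. Write the cochains of $\PG(D)$ as sums of terms $x\,\omega_S$, where $\omega_S=\bigwedge_{s\in S}\omega_s$ for $S\subseteq\{1,\dots,2d\}$. The differential is $x\,\omega_S\mapsto\sum_s(g_s-1)x\ \omega_s\wedge\omega_S$. With $g_S:=\prod_{s\in S}g_s$, the \emph{cup product} is
\[
x\,\omega_S\cup y\,\omega_{S'}:=(x\otimes g_Sy)\ \omega_S\wedge\omega_{S'}.
\]
It is a morphism of complexes because $(g-1)(x\otimes y)=(g-1)x\otimes gy+x\otimes(g-1)y$. Under the map of Corollary \ref{kunneth} it corresponds to the tensor product of the usual cup products in one variable.

Corollary \ref{kunneth} and Theorem \ref{liu} give $H^{2d}(\R_{\Delta,\Qp}(\TD))\cong\Qp$. By base change we get $H^{2d}(\R_{\Delta,A}(\TD))\cong A$. As $2d$ is the top degree, we obtain a pairing
\[
\PG(D)\otimes_A\PG(D^*(\TD))\to A[-2d],
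\]
natural in $D$ and in $A$.

\begin{thm}\label{duality}
For every $\Delta$-module $D$ over $A$ this pairing induces an isomorphism
\[
\PG(D)\xrightarrow{\sim}R\Hom_A(\PG(D^*(\TD)),A)[-2d].
\]
\end{thm}
\begin{proof}
By Theorem \ref{finite} the cone is perfect and commutes with base change. It therefore suffices to treat the residue fields of the maximal ideals of $A$, so let $A=L$. Let $F^\bullet(D)$ be the cone of the map of complexes
\[
\PG(D)\to\Hom_L(\PG(D^*(\TD)),L)[-2d].
\]
The functor $F^\bullet$ is exact, and $h^iF^\bullet(D)=0$ for $i>2d$. By Corollary \ref{kunneth} and Theorem \ref{liu}, $F^\bullet$ of an external tensor product is acyclic.

Theorem \ref{devissage} gives an exact sequence $0\to D'\to\boxtimes_\alpha D_\alpha\to D\to0$. Since $D$ is projective, $D'$ is again a $\Delta$-module. We get $h^iF^\bullet(D)\cong h^{i+1}F^\bullet(D')$. Descending induction on $i$, for all $D$ at once, shows that $h^iF^\bullet(D)=0$.
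\end{proof}

A non-\'etale module has no Galois cohomology to compare with. The following shows that its Herr cohomology is nevertheless determined by the category.

\begin{cor}\label{efface}
Every $\Delta$-module $D$ over $L$ fits in an exact sequence $0\to D\to D'\to D''\to0$ of $\Delta$-modules such that $H^i(D)\to H^i(D')$ is zero for all $i>0$. Hence $(H^i)_{i\geq0}$ is a universal $\delta$-functor on the exact category of $\Delta$-modules over $L$.
\end{cor}
\begin{proof}
Theorem \ref{devissage} for $D^*$ embeds $D$ into an external tensor product with projective cokernel. By Corollary \ref{kunneth} we may therefore assume $d=1$. The universal extension of $\R_L\otimes_LH^1(D)$ by $D$ kills $H^1(D)$. It remains to kill $H^2(D)$. By duality it suffices to find, for $M:=D^*(1)$, a surjection $M'\to M$ that is zero on $H^0$.

The map $\R_L\otimes_LH^0(M)\to M$ is injective because $\Frac(\R_L)^\Gamma=L$. Let $\overline M$ be its cokernel. By Lemma \ref{sheaf}, the global sections of a $(\varphi,\Gamma)$-sheaf $\cH$ embed into the product of the countably many finite dimensional spaces $\cH/Q_n^k\cH$. So $\gamma$ has only countably many eigenvalues on $\overline M$. Choose a continuous character $\eta\colon\Gamma\to L^\times$ with $H^0(\overline M(\eta))=0$. Then $H^0(M)\otimes H^1(\R_L(\eta))\to H^1(M(\eta))$ is injective.

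By Theorem \ref{liu} there is a nonsplit extension $0\to\R_L(\eta)\to U\to\R_L\to0$. After tensoring it with $M$, the connecting map $H^0(M)\to H^1(M(\eta))$ is injective. So we may take $M':=M\otimes U$.
\end{proof}

\subsection{The Euler--Poincar\'e characteristic formula}

For a perfect complex over $A$, let $\chi$ be the alternating sum of the ranks of its terms. It is a locally constant function on $\Sp A$. For a complex over $L$, let $b$ be the total dimension of its cohomology. We write $\chi(D)$ and $b(D)$ for these invariants of $\PG(D)$.

\begin{lem}\label{onevar}
Let $\cH$ be a $(\varphi,\Gamma)$-sheaf of generic rank $r$. For all large $n$ we have
\[
\chi(\cC^\bullet_n(\cH))=-r,\qquad b(\cC^\bullet_n(\cH))\leq\frac{3}{\deg Q_n}\dim_L\cH/Q_n\cH.
\]
\end{lem}
\begin{proof}
Let $T$ be the torsion subsheaf. The sequence $0\to T\to\cH\to\cH/T\to0$ stays exact modulo $Q_n$ and under $\cC^\bullet_n$. So we may treat its two ends separately.

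First let $\cH$ come from a $(\varphi,\Gamma)$-module $F$, and let $n$ be good for $F$. Both $\R_L\otimes H^0(F)\to F$ and $\R_L\otimes H^0(F^*(1))\to F^*(1)$ are injective. Their images are orthogonal because $H^0(\R_L(1))=0$. Theorem \ref{liu} now gives $\dim H^0(F)+\dim H^2(F)\leq r$ and $\chi(F)=-r$. Hence $b(F)\leq3r$.

Now let $\cH=T$ and put $T_n:=T([n,n])$. Then $T([n,n+1])=T_n\oplus T_{n+1}$, so $\cC^\bullet_n(T)$ is quasi-isomorphic to $\Gamma^\bullet(T_n)$. As $T_n$ is finite dimensional, we get $\chi=0$ and $b=2\dim_LT_n^\Gamma$.

The space $T_n$ is a module over the $Q_n$-adic completion $L\otimes_{\Qp}\Qp(\zeta_{p^n})[[t]]$ of $\R_L^{[n,n]}$. Let $\sigma\in\Gamma$ correspond to $q:=1+p^n$. By Galois descent $\Qp(\zeta_{p^n})\otimes_{\Qp}T_n^\Gamma$ embeds into $T_n^{\sigma=1}$. The multiplicity of the eigenvalue $1$ of $\sigma$ on $t^jT_n/t^{j+1}T_n$ is at most the multiplicity of $q^{-j}$ on $T_n/tT_n$. The numbers $q^{-j}$ are distinct, so summing over $j$ gives
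\[
\deg Q_n\cdot\dim_LT_n^\Gamma\leq\dim_LT_n^{\sigma=1}\leq\dim_LT_n/tT_n.\qedhere
\]
\end{proof}

\begin{thm}\label{euler}
Every $\Delta$-module $D$ over $A$ satisfies $\chi(D)=(-1)^d\rk D$. If $A=L$, then
\[
\sum_{i=0}^{2d}\dim_LH^i(D)\leq3^d\rk D,
\]
with equality for the trivial module.
\end{thm}
\begin{proof}
By base change we may assume $A=L$. We use induction on $d$, the case $d=1$ being contained in Lemma \ref{onevar}. Let $d\geq2$ and put $\cH^j:=\cH^j(D)$. Choose $n$ good for $D$ and so large that Lemma \ref{onevar} applies to every $\cH^j$. Put $J:=[n,n]$ and $e:=\deg Q_n$. Then $\overline D:=D_J/Q_nD_J$ is a $\Delta'$-module over $L$ of rank $e\rk D$.

Base change along $B_J\to B_J/Q_n$ gives $\chi(\overline D)=e\sum_j(-1)^j\rk\cH^j$. The long exact sequence of multiplication by $Q_n$ on $D_J$ embeds $\cH^j/Q_n\cH^j$ into $H^j(\overline D)$. Proposition \ref{leray} and Lemma \ref{onevar} therefore give
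\[
\chi(D)=-\sum_j(-1)^j\rk\cH^j=-\frac1e\chi(\overline D),\qquad
b(D)\leq\sum_jb(\cC^\bullet_n(\cH^j))\leq\frac3e\,b(\overline D).
\]
This completes the induction. The groups $H^i(\R_L)$ have dimensions $1,2,0$, so the last assertion follows from Corollary \ref{kunneth}.
\end{proof}

\begin{rem}
The formula for Galois representations in \cite[\S2.7]{PZ} is printed without the sign $(-1)^d$. For $d=1$ this is the sign in Tate's formula.
\end{rem}

\subsection{Iwasawa cohomology}\label{seciw}

Let $\mathcal W$ be the rigid space of continuous characters of $\Gamma_\Delta$, and let $\Lambda:=\mathcal O(\Sp A\times\mathcal W)$ be the distribution algebra of $\Gamma_\Delta$ over $A$. It consists of the power series over $A[C_\Delta]$ in the variables $T_\alpha=[\gamma_\alpha]-1$ that converge on the open unit polydisc. Write $\Lambda=\varprojlim_k\Lambda_k$, where $\Lambda_k$ is the affinoid algebra defined by $|T_\alpha|\leq p^{-1/k}$.

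We have $(\gamma_\alpha-1)^{p^j}\equiv\gamma_\alpha^{p^j}-1$ modulo $p$. So the first paragraph of the proof of Lemma \ref{good} shows that $\gamma_\alpha-1$ has spectral radius less than $1$ on $D^I$ for bounded $I$. Thus $\Lambda$ acts on $D$ and on $\Psi^\bullet(D)$.

\begin{thm}\label{iwasawa}
Let $D$ be a $\Delta$-module over $A$. Then $\Psi^\bullet(D)[-d]$ is quasi-isomorphic to a complex of finite projective $\Lambda$-modules in degrees $[0,2d]$. For every $A\to B$ and every continuous character $\eta\colon\Gamma_\Delta\to B^\times$ we have
\[
B\Lot_{\Lambda,\eta}\Psi^\bullet(D)[-d]\cong\PG(D_B(\eta^{-1})).
\]
\end{thm}
\begin{proof}
Let $M=D^I$, with $I=[m,\infty]^\Delta$, be a model. Let $D_k$ be the twist of $D_{\Lambda_k}$ by $\gamma\mapsto[\gamma]^{-1}$. It has the model $M\hot_A\Lambda_k$, whose level does not depend on $k$. Put $\cK_k^\bullet:=\SG_I(D_k)$ and $\cK^\bullet:=\varprojlim_k\cK_k^\bullet$. By \eqref{psi} we have $\cK^\bullet_k\cong\PG(D_k)$ in the derived category.

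\emph{Step 1. We show $\cK^\bullet\cong\Psi^\bullet(D)[-d]$.} Let $W$ be a Fr\'echet space with an endomorphism $\tau$ of spectral radius less than $1$ for each member of a defining family of seminorms. Let $W\{T\}$ be the space of series $f=\sum f_jT^j$ over $W$ converging on the open unit disc. Then
\[
0\to W\{T\}\xrightarrow{T-\tau}W\{T\}\xrightarrow{f\mapsto\sum\tau^jf_j}W\to0
\]
is exact. Indeed, $(T-\tau)f=0$ implies $f_j=\tau^if_{i+j}$, which tends to $0$ as $i\to\infty$. Moreover $f-\sum\tau^jf_j=(T-\tau)g$ with $g_j=\sum_{i\geq0}\tau^if_{i+j+1}$, and $g$ lies in $W\{T\}$ by the assumption on $\tau$.

On $M\hot_A\Lambda$ the twisted operator $\gamma_\alpha-1$ equals $(1+T_\alpha)^{-1}(\tau_\alpha-T_\alpha)$, where $\tau_\alpha$ is $\gamma_\alpha-1$ acting on $M$ alone. Also $(M\otimes\Qp[C_\Delta])^{C_\Delta}\cong M$. Applying the exact sequence once for each $\alpha$, we see that the action map $M\hot_A\Lambda\to M$ induces a quasi-isomorphism $\Gamma^\bullet(M\hot_A\Lambda)\to M[-d]$. It is $\Lambda$-linear and commutes with the $\psi_\alpha$. The claim now follows from \eqref{psi}.

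\emph{Step 2. We prove the formula for $\eta$.} By Theorem \ref{finite} the modules $h^i\cK^\bullet_k$ form a coherent sheaf on $\Sp A\times\mathcal W$. By Theorem B, $\varprojlim^1$ vanishes both for these modules and for the terms of the $\cK_k^\bullet$. Hence $h^i\cK^\bullet=\varprojlim_kh^i\cK^\bullet_k$ is coadmissible. Since $\Lambda_k$ is flat over $\Lambda$, it follows that $\Lambda_k\otimes_\Lambda\cK^\bullet\to\cK_k^\bullet$ is a quasi-isomorphism. The map $\eta\colon\Lambda\to B$ factors through some $\Lambda_k$, so the formula follows from base change.

\emph{Step 3. We prove perfectness.} By Step 2 and Theorem \ref{euler}, the derived fibres of $\cK^\bullet$ at the points of $\Sp A\times\mathcal W$ have cohomology in degrees $[0,2d]$, of total dimension at most $3^d\max\rk D$. So it suffices to prove the following claim. Let $F^\bullet$ be a bounded complex of $\Lambda$-modules with coadmissible cohomology, whose derived fibres have cohomology in degrees $[0,c]$ of bounded dimension. Then $F^\bullet$ is represented by a complex of finite projective modules in degrees $[0,c]$.

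We use induction on $c$. Minimal free resolutions over the local rings show that $h^iF^\bullet=0$ for $i>c$, and that $h^c$ commutes with taking fibres. If $c=0$, they also show that $h^iF^\bullet=0$ for $i<0$ and that $h^0F^\bullet$ is locally free. Then Lemma \ref{stein} finishes the proof. If $c>0$, then $h^cF^\bullet$ is finitely generated by Lemma \ref{stein}. Choose a map $\Lambda^r[-c]\to F^\bullet$ that is onto on $h^c$. Its cone satisfies the hypothesis with $c-1$ in place of $c$, and the claim follows.
\end{proof}

\begin{cor}
Let $A=L$. For all $\eta$ outside a nowhere dense analytic subset of $\mathcal W_L$ we have $H^i(D(\eta))=0$ for $i\neq d$. On each component of $\mathcal W_L$, the generic rank of $h^i\Psi^\bullet(D)$ is $\rk D$ for $i=0$ and zero for $i>0$.
\end{cor}
\begin{proof}
Where all $h^j\Psi^\bullet(D)$ are locally free, $H^i(D(\eta^{-1}))$ is the fibre of $h^{i-d}\Psi^\bullet(D)$ at $\eta$. It therefore vanishes for $i<d$. The same argument for $D^*(\TD)$, together with Theorem \ref{duality}, gives generic vanishing for $i>d$. The remaining dimension is given by Theorem \ref{euler}.
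\end{proof}

\section{Representations of products of Galois groups}\label{secgal}

\subsection{Period rings}

For a bounded interval $J=[a,b]$, let $\Bt^J$ be the Banach ring denoted by $\Bt^{[r_a;r_b]}$ in \cite{Ber}, where $r_n=p^{n-1}(p-1)$. It carries a continuous action of $G_{\Qp}$ and an isomorphism $\varphi\colon\Bt^J\to\Bt^{J+1}$. It contains $\R^J_{\Qp}$ via $1+X=[\varepsilon]$. Let $H$ be the kernel of the cyclotomic character. We use the following known facts, for $n$ and the left endpoint of $J$ large enough.
\begin{enumerate}
\item[(P1)] The sequence $0\to\Qp\to\Bt^{[n,n+1]}\xrightarrow{\varphi-1}\Bt^{[n+1,n+1]}\to0$ is exact.
\item[(P2)] The continuous cohomology $H^i(H,\Bt^J)$ vanishes for $i>0$.
\item[(P3)] The Banach space $(\Bt^J)^H$ is the completed direct sum of the $[\varepsilon]^c\R^J_{\Qp}$ for $c\in\mathbb Z[1/p]\cap[0,1)$.
\end{enumerate}
The first is the computation of the cohomology of the structure sheaf of the Fargues--Fontaine curve \cite{FF}, \cite[Prop.\ II.2.5]{FS}. The other two come from the Tate--Sen conditions for $\Bt^J$ \cite[Prop.\ 1.1.12]{Ber}: (P2) is the usual consequence of (TS1), and (P3) is the explicit form of the normalized traces in (TS2), see \cite[\S8]{Col}.

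For a cell $I$ put $\Bt_A^I:=A\hot\widehat{\bigotimes}_\alpha\Bt^{I_\alpha}$, with tensor products over $\Qp$. For a $\Delta$-module $D$ over $A$ put $\widetilde D^I:=\Bt^I_A\otimes_{\R^I_A}D^I$, with the diagonal action of $G_\Delta$. We write $R\Gamma(G,\cdot)$ for the complex of continuous cochains. For Banach representations of $\Gamma_\Delta$, the complexes $R\Gamma(\Gamma_\Delta,\cdot)$ and $\Gamma^\bullet(\cdot)$ are related by a functorial quasi-isomorphism, obtained by comparing the bar and Koszul resolutions.

\begin{pro}\label{decomplete}
If $n$ is large enough and $I\subseteq[n,\infty]^\Delta$ is a cell, then $R\Gamma(\Gamma_\Delta,D^I)\to R\Gamma(G_\Delta,\widetilde D^I)$ is a quasi-isomorphism.
\end{pro}
\begin{proof}
We take $n$ good for $D$ and so large that (P2) and (P3) hold. Completed tensor products of $\Qp$-Banach spaces are exact and commute with the formation of continuous cochains. Also, $D^I$ is a direct summand of a finite free module. So (P2) and (P3), applied to one factor $H_\alpha$ at a time, show that $H^i(H_\Delta,\widetilde D^I)=0$ for $i>0$ and that
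\[
(\widetilde D^I)^{H_\Delta}=\widehat{\bigoplus_{\mathbf c}}\ \prod_\alpha[\varepsilon_\alpha]^{c_\alpha}D^I,\qquad \mathbf c\in(\mathbb Z[1/p]\cap[0,1))^\Delta.
\]
Let $Z_\alpha$ be the part of this sum where $\alpha$ is the first index with $c_\alpha\neq0$. It is stable under $\Gamma_\Delta$, and the whole sum is $D^I\oplus\bigoplus_\alpha Z_\alpha$. By Hochschild--Serre it suffices to show that $\gamma_\alpha-1$ is bijective on $Z_\alpha$.

As a representation of $\Gamma_\alpha$, the space $Z_\alpha$ is a completed direct sum of copies of
\[
Z_{\alpha,k}:=\bigoplus_{0<j<p^k,\ p\nmid j}[\varepsilon_\alpha]^{j/p^k}D^I\qquad(k\geq1).
\]
The group acts on these by isometries for the supremum norm. The map $\varphi_\alpha^k$ identifies $Z_{\alpha,k}$ with $(D^{I+ke_\alpha})^{\psi_\alpha=0}$. Since $n$ is good, $\gamma_\alpha-1$ has a continuous inverse on each $Z_{\alpha,k}$. For large $k$, the inverse of $\sigma_k-1$ has norm at most $\rho_m^{-1}$ by \eqref{estimate}, where $m$ is the level of a model. The same bound holds for the inverse of $\gamma_\alpha-1$, because $(\sigma_k-1)/(\gamma_\alpha-1)$ lies in $\mathbb Z[\gamma_\alpha]$. So the inverses are uniformly bounded, and they define an inverse on $Z_\alpha$.
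\end{proof}

\subsection{The comparison with Galois cohomology}

By a \emph{family} over $A$ we mean a finite projective $A$-module $V$ with a continuous linear action of $G_\Delta$. A $\Delta$-module $D$ is \emph{attached} to $V$ if, for some $m$ and all cells $I\subseteq[m,\infty]^\Delta$, we are given $\Bt^I_A$-linear isomorphisms
\[
\iota_I\colon\widetilde D^I\xrightarrow{\sim}\Bt^I_A\otimes_AV
\]
compatible with restrictions, with $G_\Delta$, and with the $\varphi_\alpha$. This notion is compatible with base change, duals and tensor products. For $d=1$ every family has an attached module, by Berger--Colmez \cite{BC} and Kedlaya--Liu \cite{KL1}; see also \cite[\S2.2]{KPX}.

\begin{thm}\label{comparison}
If $D$ is attached to $V$, then there is a natural isomorphism $R\Gamma(G_\Delta,V)\cong\PG(D)$ in the derived category of $A$-modules.
\end{thm}
\begin{proof}
Let $n$ be large. The construction $\Phi^\bullet_{[n,n]^\Delta}$ only involves cells, so we may apply it to $\widetilde D$. The $\iota_I$ identify the result with the completed tensor product of $V$ and $d$ copies of the complex $\varphi-1\colon\Bt^{[n,n+1]}\to\Bt^{[n+1,n+1]}$. By (P1) this is a resolution of $V$ by Banach representations. Together with Proposition \ref{decomplete} we get quasi-isomorphisms
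\[
R\Gamma(G_\Delta,V)\xrightarrow{\sim}R\Gamma(G_\Delta,\Phi^\bullet_{[n,n]^\Delta}(\widetilde D))\xleftarrow{\sim}R\Gamma(\Gamma_\Delta,\Phi^\bullet_{[n,n]^\Delta}(D)).
\]
The last complex is quasi-isomorphic to $\cC^\bullet_n(D)$, and we conclude by \eqref{banach}.
\end{proof}

\begin{pro}\label{exist}
Every family $V$ has an attached module $\Drig(V)$, unique up to unique isomorphism. The functor $\Drig$ is fully faithful and commutes with base change.
\end{pro}
\begin{proof}
\emph{Step 1. Uniqueness.} Let $D$ and $D'$ be attached to $V$ and $V'$. Theorem \ref{comparison} for $D^*\otimes D'$ in degree $0$ gives $\Hom_{G_\Delta}(V,V')\cong\Hom(D,D')$. Two morphisms correspond when they agree under $\iota_I$ for a cube $I=[n,n+1]^\Delta$ with $n$ large. As the $\varphi_\alpha$ are bijective on the period rings, they then agree on every cell on which the data are defined. This proves everything except existence.

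\emph{Step 2. Existence.} We use induction on $d$. Let $N$ be the $\{\alpha\}$-module attached to $V|_{G_\alpha}$, with its data defined from level $m$ on. By Step 1 the finite $A$-algebra $\End_{G_\alpha}(V)$ acts on the model of $N$, compatibly with these data. The group $G_{\Delta'}$ maps continuously to this algebra. Hence for bounded $J$ the module $N^J$ is a family of representations of $G_{\Delta'}$ over the affinoid algebra $\R^J_A$.

Let $M$ be the $\Delta'$-module attached to $N^{[m,m+1]}$, with data defined from level $m'$ on. Then $M_k:=(\varphi_\alpha^k)^*M$ is attached to $N^{[m+k,m+k+1]}$, with the same level $m'$. By Step 1, the modules $M_k$ and $M_{k+1}$ are canonically isomorphic over the circle where their annuli meet. Likewise $\gamma^*M_k\cong M_k$ for $\gamma\in\Gamma_\alpha$. These isomorphisms respect the models of level $m'$, and by uniqueness they are compatible with each other.

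So the models glue to a vector bundle on $Y_A^{[m',\infty]^{\Delta'}\times[m,\infty]}$ with commuting actions of $\Gamma_\Delta$ and all $\varphi_\beta$. Its sections $D$ are finite projective by Lemma \ref{stein}. Composing the given isomorphisms for $M_k$ and for $N$ yields the $\iota_I$. Finally, $\iota_I$ embeds $D^I$ equivariantly as a closed subspace of $\Bt_A^I\otimes_AV$, so the action of $\Gamma_\Delta$ is continuous.
\end{proof}

\begin{rem}
Let $A=\Qp$. The construction in \cite[\S3.2]{PZ} gives a basis of $\mathbb D^\dagger(V)$ that is also a basis of $(\bigotimes_\alpha\mathbf B^\dagger)\otimes V$, where $\mathbf B^\dagger$ is the overconvergent period field of \cite{CC}. Hence $\Drig(V)=\R_\Delta\otimes\mathbb D^\dagger(V)$. So Theorem \ref{comparison} and Proposition \ref{exist} contain the extension to $\R_\Delta$ proposed in \cite[\S1.2]{PZ}.
\end{rem}

\subsection{Finite extensions of $\Qp$}\label{secK}

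Let $K/\Qp$ be finite. Its Robba ring $\R_K=\mathbf B^\dagger_{\mathrm{rig},K}$ is finite, free and \'etale over that of $\Qp$, of degree $[K(\mu_{p^\infty}):\Qp(\mu_{p^\infty})]$. This structure is defined over $Y^{[m,\infty]}$ for large $m$, and $\varphi$ has bijective linearization on it. The ring carries an action of an open subgroup $\Gamma_K\leq\Zp^\times$, whose index times the above degree is $[K:\Qp]$.

Given fields $K_\alpha$, we repeat all the definitions with the rings $\R_{K_\alpha}$ and the groups $\Gamma_{K_\alpha}$ and $G_{K_\alpha}$. Here $\gamma_\alpha$ becomes a topological generator of a complement of the torsion subgroup of $\Gamma_{K_\alpha}$. We denote the resulting objects by $\R_{\mathbf K,A}$, $\Gamma_{\mathbf K}$, $G_{\mathbf K}$ and $\Lambda_{\mathbf K}$, and put $\delta:=\prod_\alpha[K_\alpha:\Qp]$. The results of the paper now combine into the following statement.

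\begin{thm}\label{main}
Let $D$ be a $(\varphi_\Delta,\Gamma_{\mathbf K})$-module over $\R_{\mathbf K,A}$. Then $\PG(D)$ is perfect in degrees $[0,2d]$ and commutes with base change. Moreover:
\begin{enumerate}[$(1)$]
\item The cup product induces $\PG(D)\cong R\Hom_A(\PG(D^*(\TD)),A)[-2d]$.
\item We have $\chi(D)=(-1)^d\delta\rk D$. If $A=L$, then $\sum_i\dim_LH^i(D)\leq3^d\delta\rk D$.
\item The complex $\Psi^\bullet(D)[-d]$ is perfect over $\Lambda_{\mathbf K}$ in degrees $[0,2d]$. Its derived base change along a character $\eta\colon\Gamma_{\mathbf K}\to B^\times$ is $\PG(D_B(\eta^{-1}))$.
\item The functor $\Drig$ on families $V$ of representations of $G_{\mathbf K}$ is fully faithful, and $R\Gamma(G_{\mathbf K},V)\cong\PG(\Drig(V))$.
\item If $A=L$, then $D$ is a quotient of an external tensor product of modules in one variable, and the $H^i$ form a universal $\delta$-functor.
\end{enumerate}
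\end{thm}
\begin{proof}
As in \cite{Liu,CKZ} we use induced modules. Regard $D$ as a module over $\R_{\Delta,A}$ and put $\Ind D:=\Ind_{\Gamma_{\mathbf K}}^{\Gamma_\Delta}D$. This is a $\Delta$-module of rank $\delta\rk D$, and Shapiro's lemma gives $\PG(D)\cong\PG(\Ind D)$. So the first assertion and $(2)$ follow from Theorems \ref{finite} and \ref{euler}.

The trace form identifies $\Ind(D^*(\TD))$ with $(\Ind D)^*(\TD)$, and Shapiro's isomorphism respects cup products. Thus Theorem \ref{duality} gives $(1)$, where $H^{2d}(\R_{\mathbf K,A}(\TD))$ is mapped to $A$ through the trace.

Sections \ref{secred} and \ref{secfin}, and Steps 1 and 2 of the proof of Theorem \ref{iwasawa}, apply unchanged with the open subgroup $\Gamma_{\mathbf K}$ in place of $\Gamma_\Delta$. This gives the base change formula in $(3)$. The complex $\Psi^\bullet(D)$ is a $\Lambda_{\mathbf K}$-linear direct summand of $\Psi^\bullet(\Ind D)$, and $\Lambda$ is finite free over $\Lambda_{\mathbf K}$. So its perfectness follows from Theorem \ref{iwasawa}.

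For $J$ with large left endpoint, $\Bt^J\otimes_{\R^J_{\Qp}}\R_K^J$ is a product of copies of $\Bt^J$ indexed by $H/(H\cap G_K)$. Hence if $D$ is attached to $V$, then $\Ind D$ is attached to $\Ind_{G_{\mathbf K}}^{G_\Delta}V$. Theorem \ref{comparison} and Shapiro's lemma give $R\Gamma(G_{\mathbf K},V)\cong\PG(D)$. The proof of Proposition \ref{exist} uses only this comparison and the case of one variable, which is known for every $K$. This proves $(4)$.

Finally, the functor $\R_{\mathbf K,L}\otimes_{\R_{\Delta,L}}(\cdot)$ is exact and preserves external tensor products, and $D$ is a quotient of $\R_{\mathbf K,L}\otimes\Ind D$. So Theorem \ref{devissage} gives the first part of $(5)$. For the second part, choose $\Ind D\to D'$ as in Corollary \ref{efface}. Base change this embedding to $\R_{\mathbf K,L}$ and push it out along $\R_{\mathbf K,L}\otimes\Ind D\to D$. We obtain an embedding $D\to D''$ with projective cokernel. The composite $H^i(\Ind D)\cong H^i(D)\to H^i(D'')$ factors through $H^i(\Ind D)\to H^i(D')$, so it is zero for $i>0$.
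\end{proof}

\end{document}
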